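\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\ul}[1]{\underline{#1}\,}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\depth}{dp}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nsp}{nsp}

\title[The Diaconis--Graham defect]{Patterns, enumeration, and the Diaconis--Graham defect in the classical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
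The defect of a Coxeter group element is the amount by which its depth exceeds the average of its length and reflection length. Berman and Tenner described the permutations of defect zero, called shallow, by three vincular patterns. We characterize the permutations of defect less than $k$, for every $k$, by patterns of size at most $5k$, and this bound is optimal. We also express the defect in types $B$ and $D$ through the defect of an unsigned permutation, and so characterize the shallow elements of those groups. In each of the types $A$, $B$, $D$, and for every $k$, the elements of defect $k$ have an algebraic generating function, which is rational in $x$ and the generating function for shallow permutations. Finally, we estimate the number of permutations of size $n$ and defect $k$, uniformly for $k\le\varepsilon n$.
\end{abstract}
\maketitle

\section{Introduction}

The distance from a permutation $\sigma$ to the identity can be measured by its length $\ell_S(\sigma)$, which counts inversions, by its reflection length $\ell_T(\sigma)$, which is its size minus its number of cycles, or by its depth
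$$\depth(\sigma)=\sum_{\sigma(i)>i}(\sigma(i)-i)=\frac12\sum_i|\sigma(i)-i|.$$
Diaconis and Graham \cite{DG} proved that $2\depth\ge\ell_S+\ell_T$ and asked when equality holds. Petersen and Tenner \cite{PT} extended depth, and the inequality, to all Coxeter groups. There $\depth(w)$ is the least value of $\sum_i(\ell_S(t_i)+1)/2$ over all factorizations of $w$ into reflections $t_i$.

\begin{definition}
The \emph{defect} of $w$ is
$$\delta(w)=\depth(w)-\frac{\ell_S(w)+\ell_T(w)}{2}.$$
Elements of defect zero are \emph{shallow}.
\end{definition}

Shallow permutations are now well understood. Hadjicostas and Monico \cite{HM} described them recursively. Berman and Tenner \cite{BT} wrote $\delta$ as a sum of pattern counts, and deduced that $\sigma$ is shallow exactly when its image $\Phi(\sigma)$ under the fundamental bijection avoids $\ul5\ul{24}\ul{13}$, $\ul4\ul{25}\ul{13}$, and $\ul{31}\ul{42}$. Elizalde, Quail, and Rombach \cite{EQR} recently gave a characterization by three cycle patterns. Woo \cite{Woo} identified the shallow permutations with the unlinked permutations counted in \cite{CM1}, so their generating function $G=1+x+2x^2+6x^3+23x^4+\cdots$ satisfies
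$$x^2G^3+(x^2-3x+1)G^2+(3x-2)G+1=0.$$
For positive defect, the closest work is that of Cornwell and McNew \cite{CM2}. They relate $\delta$ to the Euler characteristic of a link, and describe the permutations of a given defect in terms of their links. We know of no earlier enumeration of permutations of positive defect, and no earlier structural description of the shallow elements in types $B$ and $D$.

Here we treat every value of the defect, in all three classical types.
\begin{itemize}
\item The condition $\delta(\sigma)<k$ is characterized by vincular patterns in $\Phi(\sigma)$, and by cycle patterns in $\sigma$, of size at most $5k$. Neither bound can be lowered (Theorem~\ref{thm:patterns}).
\item The defect of a signed permutation $w$, in type $B$ or $D$, is the defect of an unsigned permutation $\wt w$ plus an explicit correction (Theorem~\ref{thm:signed}). This characterizes the shallow elements (Corollary~\ref{cor:shallow}), and gives finitely many forbidden patterns for each $k$ in type $B$ (Theorem~\ref{thm:B patterns}).
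\item For each $k$ and each of the types $A$, $B$, $D$, the generating function of the elements of defect $k$ lies in the single field $\KK:=\QQ(x,G)$ (Theorems~\ref{thm:algebraic} and~\ref{thm:BD algebraic}).
\item There are constants $\gamma,\varepsilon>0$ such that the number $a(n,k)$ of permutations in $\symm_n$ of defect $k$ is $a(n,0)\frac{(\gamma n)^k}{k!}e^{O(k^2/n)}$, uniformly for $k\le\varepsilon n$ (Theorem~\ref{thm:asymptotics}).
\end{itemize}

Section~\ref{sec:definitions} collects notation and the known facts about $\delta$ that we need. Section~\ref{sec:patterns} proves the pattern theorem, which is a short step from the formula of \cite{BT}. The enumeration requires different tools and occupies Section~\ref{sec:enumeration}. Section~\ref{sec:signed} applies both to signed permutations, and Section~\ref{sec:future} lists what remains open.

\section{Definitions and context}\label{sec:definitions}

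We identify a permutation of a finite set of integers with the order-isomorphic permutation of $[1,n]$. To form $\Phi(\sigma)$, start each cycle of $\sigma$ at its maximum, list the cycles by increasing maxima, and erase the parentheses. In a \emph{vincular pattern}, letters that share an underline are \emph{bonded}, and must be adjacent in an occurrence.

For a set $A$ of points, $\sigma|_A$ is obtained by deleting all other points from the cycle notation of $\sigma$. Following \cite{EQR}, we say that $\sigma$ \emph{cycle-contains} the permutations $\sigma|_A$ and \emph{cycle-avoids} all others.

Place the points on a line. For each $i$ that is not fixed, draw the \emph{arc} $i\to\sigma(i)$ as a semicircle, above the line if $\sigma(i)>i$ and below it otherwise. Each cycle becomes an oriented closed curve. A point $i$ that is not fixed is
\begin{itemize}
\item a \emph{peak} if it exceeds both $\sigma(i)$ and $\sigma^{-1}(i)$,
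\item a \emph{valley} if it is less than both,
\item a \emph{double rise} if $\sigma^{-1}(i)<i<\sigma(i)$, and a \emph{double fall} if $\sigma^{-1}(i)>i>\sigma(i)$.
\end{itemize}
Let $\cro(\sigma)$ be the number of crossings of arcs, where a common endpoint is not a crossing. Let $p(\sigma)$ be the number of peaks and fixed points, and $c(\sigma)$ the number of cycles.

We claim no novelty for the next lemma. Part (b) is the step underlying the recursion of \cite{HM}, and part (c) is a combinatorial form of the Euler characteristic formula of \cite{CM2}.

\begin{lemma}\label{lem:basic}
Let $\sigma\in\symm_n$ and $\sigma'=\sigma|_{[1,n-1]}$. Set $a=\sigma^{-1}(n)$ and $b=\sigma(n)$.
\begin{itemize}
\item[(a)] The defect is unchanged by inverting $\sigma$, and by \emph{rotation}, meaning conjugation by $i\mapsto i+1\pmod n$.
\item[(b)] If $a\le b<n$, then $\delta(\sigma)-\delta(\sigma')=\#\{j<a:\sigma(j)>b\}$.
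\item[(c)] $2\delta(\sigma)=\cro(\sigma)-p(\sigma)+c(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Inversion preserves $\depth$, $\ell_S$, and $\ell_T$, as does rotation when $n$ is fixed. Otherwise rotation changes $2\depth$ by $2a+2b-2n$. In one-line notation it moves $b$ to the front and then makes $n$ the smallest letter, so it changes $\ell_S$ by $(2b-n-1)+(2a-n+1)$. These changes are equal, and $\ell_T$ is unchanged.

(b) Let $M$ be the right-hand side. From $\sigma'$ to $\sigma$, the depth grows by $n-b$, the length by $1+2(n-1-b-M)$, and the reflection length by $1$.

(c) We induct on $n$. Neither side is affected by inverting $\sigma$ or by deleting a fixed point $n$, so assume $a\le b<n$. By (b), we must show that $\cro-p$ grows by $2M$ from $\sigma'$ to $\sigma$. Let $u_j$ and $l_j$ count the upper and lower arcs of $\sigma'$ having $j$ strictly between their endpoints. The new arcs $a\to n\to b$ create $u_a+l_b$ crossings.

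If $a=b$, then $u_a=l_a=M$ and $p$ is unchanged. If $a<b$, then the discarded arc $a\to b$ had $(u_a-M)+(u_b-M)$ crossings, so $\cro$ grows by $2M+l_b-u_b$. When $b$ is a peak of $\sigma'$, we have $l_b=u_b$ and $p$ is unchanged. When $b$ is a double rise of $\sigma'$, we have $l_b=u_b+1$ and $p$ grows by $1$.
\end{proof}

\begin{definition}
An \emph{obstruction} of $\sigma$ is a pair of arcs $x\to\sigma(x)$ and $y\to\sigma(y)$ such that $x$ precedes $y$ in $\Phi(\sigma)$ and the word $x\,\sigma(x)\,y\,\sigma(y)$ is order-isomorphic to $3142$ or $2413$.

For a permutation $\pi$, let $\omega(\pi)$ count the occurrences of $\ul{31}\ul{42}$, together with those occurrences of $\ul{24}\ul{13}$ that have, somewhere to their left, a letter larger than their ``$3$.''
\end{definition}

\begin{proposition}[{cf.~\cite[Corollary 4.6]{BT}}]\label{prop:BT}
The defect $\delta(\sigma)$ equals the number of obstructions of $\sigma$, and it equals $\omega(\Phi(\sigma))$.
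\end{proposition}

\begin{proof}
The cited result states that $\delta(\sigma)$ is the number of occurrences of $\ul{31}\ul{42}$ in $\Phi(\sigma)$, plus the number of subsequences $x\,\ul{yz}$ of $\Phi(\sigma)$ with $y<x<z<\sigma(x)$.

The descents of $\Phi(\sigma)$ are the lower arcs, so the first term counts the obstructions of shape $3142$. If $x$ precedes $y$, then a letter $z<\sigma(x)$ is not the maximum of the cycle of $y$ or of a later cycle. Such a $z$ therefore immediately follows $y$ if and only if $z=\sigma(y)$. Thus the second term counts the obstructions of shape $2413$. Finally, $\sigma(x)$ is the smaller of the letter after $x$ and the largest letter weakly left of $x$. This gives the description by $\omega$.
\end{proof}

\section{Characterizing permutations of bounded defect}\label{sec:patterns}

It will be useful to know which cycles the obstructions belong to.

\begin{definition}
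The multigraph $\Gamma(\sigma)$ has the cycles of $\sigma$ as vertices. Each obstruction is an edge, possibly a loop, joining the cycles of its two arcs.
\end{definition}

Thus $\Gamma(\sigma)$ has $\delta(\sigma)$ edges, of which $\delta(\sigma|_C)$ are loops at the cycle $C$. By Proposition~\ref{prop:BT} and Lemma~\ref{lem:basic}(c), the number of edges between distinct cycles $C$ and $C'$ is
\begin{equation}\label{eq:link}
\delta(\sigma|_{C\cup C'})-\delta(\sigma|_C)-\delta(\sigma|_{C'})=\tfrac12\cro(C,C'),
\end{equation}
where $\cro(C,C')$ counts the crossings between their curves. To compare $\Gamma(\sigma|_A)$ with $\Gamma(\sigma)$, we identify a nonempty $C\cap A$ with $C$ and compare edge multiplicities.

\begin{lemma}\label{lem:monotone}
For every $A$, the graph $\Gamma(\sigma|_A)$ is a subgraph of $\Gamma(\sigma)$. In particular, $\delta(\sigma|_A)\le\delta(\sigma)$.
\end{lemma}

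\begin{proof}
It suffices to delete one point. A fixed point is an isolated vertex, and its deletion changes no multiplicity. By \eqref{eq:link} and Lemma~\ref{lem:basic}(a), all multiplicities are invariant under rotation and inversion. So we may assume that the point is $n$, in a cycle $C$, with $a\le b<n$. Apply Lemma~\ref{lem:basic}(b) to $\sigma|_C$ and $\sigma|_{C\cup C'}$. For each cycle $C'$, including $C'=C$, the number of edges joining $C$ to $C'$ drops by $\#\{j\in C':j<a,\ \sigma(j)>b\}$. The other multiplicities do not change.
\end{proof}

For a subgraph $H$ of $\Gamma(\sigma)$, let $A(H)$ consist of the endpoints of the arcs in its obstructions, together with the maxima of the cycles at which $H$ has a loop. This uses at most five points per edge.

\begin{lemma}\label{lem:witness}
Apart from isolated vertices, $H$ is a subgraph of $\Gamma(\sigma|_{A(H)})$.
\end{lemma}

\begin{proof}
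Every arc used by $H$ is an arc of the restriction. A cycle with a loop keeps its maximum, so its surviving points keep their order under $\Phi$, and its loops remain obstructions.

Now let $C$ precede $C'$ in $\Phi(\sigma)$. In every obstruction between them, the curve of $C'$ crosses the curve of $C$ from left to right. These crossings persist in the restriction. One closed plane curve crosses another equally often in each direction, so the right-hand side of \eqref{eq:link} for the restriction is at least the number of these crossings.
\end{proof}

Let $V_k$ be the set of vincular patterns of size at most $5k$ in which at least $k$ of the occurrences counted by $\omega$ have both of their adjacent pairs bonded.

\begin{theorem}\label{thm:patterns}
For every $k\ge1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\delta(\sigma)<k$;
\item[(ii)] $\Phi(\sigma)$ avoids $V_k$;
\item[(iii)] $\sigma$ cycle-avoids all permutations of size at most $5k$ and defect at least $k$.
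\end{itemize}
Any set of vincular patterns that can replace $V_k$ in (ii), and any set of cycle patterns that can be used in (iii), has a member of size $5k$.
\end{theorem}

\begin{proof}
An occurrence of a member of $V_k$ forces $\omega\ge k$. Conversely, take $k$ occurrences counted by $\omega$, each with its larger letter to the left if it needs one. They use at most $5k$ letters, and bonding their adjacent pairs gives a member of $V_k$. Thus (i) and (ii) are equivalent. Lemma~\ref{lem:monotone} shows that (i) implies (iii). For the converse, apply Lemma~\ref{lem:witness} to any $k$ edges of $\Gamma(\sigma)$.

For optimality, let $\sigma$ be the direct sum of $k$ copies of the cycle $(5\,2\,4\,1\,3)$. It has defect $k$. Cycles of size at most $4$ are shallow, so every proper restriction of $\sigma$ has smaller defect. Hence $\sigma$ itself must be a forbidden cycle pattern.

The permutation $\Phi(\sigma)$ is the direct sum of $k$ copies of $52413$, and it must contain some forbidden vincular pattern. The permutation $\pi$ underlying that pattern also contains the pattern, so $\omega(\pi)\ge k$. Now $\pi$ is a direct sum of $k$ classical patterns of $52413$, possibly empty. The statistic $\omega$ is additive over direct sums and vanishes on every proper pattern of $52413$. Therefore $\pi=\Phi(\sigma)$.
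\end{proof}

\section{Enumeration by defect}\label{sec:enumeration}

Set
$$F(x,q)=\sum_{n,k\ge0}a(n,k)x^nq^k \quad\text{and}\quad \Sep(x)=\frac{1-x-\sqrt{1-6x+x^2}}{2}.$$
By \cite[Corollary 5.7]{BT}, shallow $n$-cycles are equinumerous with separable permutations of size $n-1$, so their generating function is $x+x\Sep(x)$.

We use the classical encoding of permutations by labeled Motzkin paths \cite{Biane,FZ}. Read the points from left to right, keeping one stack of unfinished upper arcs and one of unfinished lower arcs. The oldest arc of each stack is at level $1$. A valley pushes an arc onto each stack, and a peak removes an arc from each. A double rise removes an upper arc and then pushes a new one, and a double fall does the same with lower arcs. Between points, the stacks have a common height.

To \emph{remove} an arc, we swap it successively with each arc above it and then pop it. The number of swaps is the \emph{label} of the removal, and at height $h$ it can be any of $0,\dots,h-1$. The kinds of the points and the labels form the \emph{history} of $\sigma$, and histories are in bijection with permutations. Two arcs are swapped exactly when they cross.

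\begin{definition}
An \emph{excursion} of level $h$ is the interval from a valley that raises the height to $h$ through the first later peak that lowers it to $h-1$. Its \emph{exchanges} are the swaps between levels $h-1$ and $h$ during this interval. An excursion $e$ has $m(e)$ exchanges, and it is \emph{sealed} if $m(e)=0$. Put
$$f(\sigma)=\sum_e\max(m(e)-1,0),$$
and let $r(\sigma)$ be the number of sealed excursions and fixed points.
\end{definition}

Every crossing is an exchange of exactly one excursion, and excursions correspond to peaks. Hence $\cro-p=f-r$, and Lemma~\ref{lem:basic}(c) becomes
\begin{equation}\label{eq:key}
2\delta=f+(c-r).
\end{equation}
A sealed excursion is a $\sigma$-invariant interval, so its last point is the maximum of a cycle. Therefore $c\ge r$ and $f\le2\delta$. A permutation of small defect may have many crossings, but each of its excursions has few exchanges.

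\begin{example}
In $3412$, the excursion $[2,3]$ has two exchanges and the excursion $[1,4]$ is sealed. Here $f=1$, $c=2$, $r=1$, and $\delta=1$.
\end{example}

We now build excursions recursively. An excursion of level $h$ consists of a valley, a sequence of \emph{items}, and a peak. An item is a fixed point, a double rise, a double fall, or an excursion of level $h+1$. A valley followed by a sequence of items is a \emph{partial excursion}.

Keep only the points of an excursion and the portions of arcs lying at levels $\ge h$ during it. What remains is a union of closed curves and paths. Each exchange supplies two loose ends: an \emph{in-end} on the arc moving up, and an \emph{out-end} on the arc moving down. A partial excursion also has two \emph{current} ends, on the arcs now at level $h$. The \emph{type} of a complete or partial excursion records the stack in which each successive exchange occurs (upper first, if one peak causes two), and how the paths pair the loose ends. There are finitely many types with a given number of exchanges.

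Regard a double rise or double fall as an item with one exchange, whose in-end is on the removed arc and whose out-end is on the pushed arc. To append an item to a partial excursion, make one of two choices for each exchange of the item, in order.
\begin{itemize}
\item The removal is \emph{local}, meaning that it starts at level $h$. The in-end of the item is joined to the current end in that stack.
\item The removal is \emph{deep}, meaning that it starts below level $h$. The partial excursion gains an exchange, whose in-end is that of the item and whose out-end is the current end.
\end{itemize}
In both cases, the out-end of the item becomes the current end. At the final peak, two in-ends are joined to each other, and each of the two removals is again local or deep.

At height $0$, only fixed points and sealed excursions can occur. The local and deep choices along a chain of nested excursions determine a label, so this procedure builds each history exactly once. At each step, the new type and the number of curves that close depend only on the old types and the choices.

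\begin{lemma}\label{lem:f=0}
Suppose that all excursions and partial excursions involved have at most one exchange. Then a curve closes only at a fixed point or at the peak of a sealed excursion. Consequently $\delta=0$ if and only if $f=0$.
\end{lemma}

\begin{proof}
An item with one exchange has a single path, and appending it either lengthens a path or starts a new one. In a partial excursion with one exchange, the current ends therefore lie on different paths, which a peak with two local removals joins into one. In a partial excursion with no exchange, a peak with one deep removal lengthens the only path. This proves the first claim. Hence $f=0$ implies $c=r$, and \eqref{eq:key} gives the second.
\end{proof}

\begin{theorem}\label{thm:algebraic}
For every $k$, the series $\sum_na(n,k)x^n$ lies in $\KK=\QQ(x,G)$. The generating function for cyclic permutations of defect $k$ lies in $\QQ(x,\sqrt{1-6x+x^2})$.
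\end{theorem}

\begin{proof}
Give each point weight $x$. Give weight $t$ to each exchange of an excursion after its first. Also give weight $t$ to each curve that closes anywhere other than at a fixed point or at the peak of a sealed excursion. Exactly one curve closes at each of those $r$ places. By \eqref{eq:key}, a permutation in $\symm_n$ has weight $x^nt^{2\delta}$.

Let $Q_\theta$ and $E_\theta$ be the series for partial and complete excursions of type $\theta$. An object with $m\ge1$ exchanges has weight divisible by $t^{m-1}$. We may thus discard the types with more than $2k+1$ exchanges without changing any coefficient up to $t^{2k}$. The construction then gives a finite polynomial system $Y=\Psi(x,t,Y)$, of the form
$$Q_\theta=x\,[\theta=\theta_0]+\sum t^jxQ_{\theta'}+\sum t^jQ_{\theta'}E_{\theta''},\qquad E_\theta=\sum t^jxQ_{\theta'}.$$
Here $\theta_0$ is the type of a lone valley. The sums run over the ways to produce $\theta$, and $t^j$ is the weight created in doing so.

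Write the solution as $Y=\sum_jY^{(j)}(x)t^j$, and let $J$ be the Jacobian $\partial\Psi/\partial Y$ at $(x,0,Y^{(0)})$. All unknowns are divisible by $x$, so $J$ vanishes at $x=0$ and $I-J$ is invertible. For $j\ge1$, comparing coefficients of $t^j$ expresses $(I-J)Y^{(j)}$ as a polynomial in $x,Y^{(0)},\dots,Y^{(j-1)}$. Thus every $Y^{(j)}$ has its entries in $\QQ(x,Y^{(0)})$.

Let $E_0$ be the series for sealed excursions, so that $F(x,t^2)=1/(1-x-E_0)$ up to order $t^{2k}$. It remains to show that the entries of $Y^{(0)}$ lie in $\KK$. Set $t=0$. Only types with at most one exchange survive, and by symmetry the two complete types with one exchange have a common series $E_1$. By Lemma~\ref{lem:f=0}, sequences of items with only local removals are counted by
$$R=\frac1{1-x-E_0-2(x+E_1)}.$$
The partial types have series $xR$ and $x(x+E_1)R^2$, and
$$E_0=x^2R,\qquad G=\frac1{1-x-E_0}.$$
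Solving for $E_0$, $R$, and $E_1$ in turn shows that all of these series lie in $\KK$.

For cyclic permutations, forbid fixed points and sealed excursions as items, and forbid every closing of a curve that has weight $t$. Then $E_0$ counts cycles of size at least $2$. At $t=0$ we have $R=1/(1-2(x+E_1))$ and $x^2R=E_0=x\Sep$. The same argument applies, with $\QQ(x,\Sep)$ in place of $\KK$.
\end{proof}

To let $k$ grow with $n$, we need a bound that is uniform in $k$.

\begin{lemma}\label{lem:injection}
There is an injection $\sigma\mapsto(\sigma^\circ,d)$ on $\symm_n$, in which $\sigma^\circ\in\symm_n$ is shallow, $r(\sigma^\circ)=r(\sigma)$, and $d\in\mathbb Z_{\ge0}^n$ has sum $f(\sigma)$.
\end{lemma}

\begin{proof}
If $f>0$, take the leftmost excursion $e$ of least level with $m(e)\ge2$. Excursions of level $1$ are sealed, so $e$ is an item of another excursion, and that one has at most one exchange. Some exchange of $e$ therefore comes from a removal that is local there. Decrease the label of the first such removal by $1$. This lowers $m(e)$ by $1$ and changes no other value of $m$, so it lowers $f$ by $1$ and preserves $r$.

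After $f(\sigma)$ steps we reach a permutation $\sigma^\circ$, which is shallow by Lemma~\ref{lem:f=0}. There are at most $n$ labels, and $d$ records how much each was decreased.
\end{proof}

A permutation is \emph{stabilized-interval-free} if it has no proper nonempty invariant interval \cite{Callan}. An invariant interval is a concatenation of fixed points and sealed excursions, so this condition says that $r=1$. Set
$$\varphi(y,q)=1+\sum_{r(\sigma)=1}y^{|\sigma|}q^{\delta(\sigma)},$$
where $|\sigma|$ is the size of $\sigma$. By \eqref{eq:key}, the shallow permutations with $r=1$ are the shallow cycles. Hence $\varphi(y,0)=1+y+y\Sep(y)$.

The function $y^2\Sep'(y)$ increases from $0$ to $\infty$ on $(0,3-2\sqrt2)$. Let $\tau$ be the point where it equals $1$, which is where $y\varphi_y(y,0)=\varphi(y,0)$. Define
$$\mu=\frac{\varphi(\tau,0)}{\tau}\approx7.232 \quad\text{and}\quad \gamma=\frac{\varphi_q(\tau,0)}{\varphi(\tau,0)}.$$
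The permutation $3412$ shows that $\gamma>0$, and the next proof shows that $\gamma$ is finite. For a fixed number of crossings in chord diagrams, the analogous counting problem was solved by Flajolet and Noy \cite{FN}.

\begin{theorem}\label{thm:asymptotics}
There are constants $\kappa,\varepsilon>0$ such that, as $n\to\infty$, we have $a(n,0)\sim\kappa n^{-3/2}\mu^n$ and
$$a(n,k)=a(n,0)\,\frac{(\gamma n)^k}{k!}\,e^{O(k^2/n)}$$
uniformly for $0\le k\le\varepsilon n$. In particular, $a(n,k)\sim\kappa\gamma^kn^{k-3/2}\mu^n/k!$ whenever $k=o(\sqrt n)$.
\end{theorem}

\begin{proof}
For $|q|<1$ we have $|q|^\delta\le|q|^{f/2}$. By Lemma~\ref{lem:injection},
$$[y^n]\varphi(y,|q|)\le\big(1-\sqrt{|q|}\big)^{-n}\,[y^n]\varphi(y,0).$$
So $\varphi$ is analytic for $|y|<(3-2\sqrt2)(1-\sqrt{|q|})$. This region is a neighborhood of $\{|y|\le\tau\}\times\{0\}$.

We next use the decomposition from \cite{Callan}. Delete from a nonempty permutation its maximal invariant intervals not containing $1$. What remains is stabilized-interval-free, and the original is recovered by inserting an arbitrary, possibly empty, permutation after each remaining point. The statistics $\cro$, $p$, and $c$ are additive under these insertions, and hence so is $\delta$. Thus $F=\varphi(xF,q)$, and Lagrange inversion gives
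$$a_n(q):=\sum_ka(n,k)q^k=\frac1{n+1}[y^n]\varphi(y,q)^{n+1}.$$

All coefficients of $\varphi(y,0)$ are positive. Therefore $\tau$ is a nondegenerate saddle point of $\varphi(y,0)/y$, and it is the only point of maximum modulus on $|y|=\tau$. For small complex $q$, the saddle moves to a point $\tau(q)$ that is analytic in $q$. Put $\mu(q)=\varphi(\tau(q),q)/\tau(q)$, and note that $\mu'(0)/\mu(0)=\gamma$. By continuity, the quadratic decay at the saddle and the strict inequality away from it hold uniformly on the circles $y=\tau(q)e^{i\vartheta}$, for $q$ in some disk $|q|\le\eta$. The saddle-point estimate for large powers \cite[\S VIII.8]{FS} then gives, uniformly in this disk,
$$a_n(q)=\kappa(q)\,n^{-3/2}\mu(q)^n\,(1+O(1/n)),$$
with $\kappa(q)$ analytic and nonzero. We take $\kappa=\kappa(0)$.

For large $n$ we can now write $a_n(q)=a_n(0)e^{\Lambda(q)}$, where
$$\Lambda(q)=\sum_{j\ge1}\lambda_jq^j=n\log\frac{\mu(q)}{\mu}+O(1).$$
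The $\lambda_j$ are real, and Cauchy's estimates give $\lambda_1=\gamma n+O(1)$ and $\lambda_j=O(n\eta^{-j})$. It remains to extract $[q^k]e^{\Lambda(q)}$ for $k\ge1$. Fix a sufficiently small $\varepsilon>0$.

Suppose that $k^2\le\varepsilon n$. On the circle $|q|=k/(\gamma n)$ we have $e^{\Lambda(q)}=e^{\gamma nq}(1+O(k^2/n))$. Since $\int_{-\pi}^{\pi}e^{k\cos\vartheta}d\vartheta=O(k^k/k!)$, Cauchy's formula gives $[q^k]e^\Lambda=\frac{(\gamma n)^k}{k!}(1+O(k^2/n))$, as required.

Suppose instead that $\sqrt{\varepsilon n}<k\le\varepsilon n$. The equation $\rho\Lambda'(\rho)=k$ has a positive solution $\rho=\frac{k}{\gamma n}(1+O(k/n))$. Consider
$$L(\vartheta)=\Lambda(\rho e^{i\vartheta})-\Lambda(\rho)-ik\vartheta.$$
We have $L(0)=L'(0)=0$, $L''(0)=-k(1+O(\varepsilon))$, and $L'''=O(k)$. The inequality $1-\cos j\vartheta\le j^2(1-\cos\vartheta)$ also gives $\operatorname{Re}L(\vartheta)\le-k(1-\cos\vartheta)/2$. Because $k\to\infty$, Laplace's method shows that $[q^k]e^\Lambda$ is within a constant factor of $e^{\Lambda(\rho)}\rho^{-k}k^{-1/2}$. This quantity equals $(e\gamma n/k)^kk^{-1/2}e^{O(k^2/n)}$. Stirling's formula completes the proof, since constant factors are $e^{O(k^2/n)}$ in this range.
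\end{proof}

\section{Signed permutations}\label{sec:signed}

Write $w\in B_n$ as $[w(1),\dots,w(n)]$, and let $N$ be its number of negative entries. The subgroup $D_n$ consists of the elements with $N$ even. A cycle of the unsigned permutation $|w|$ is \emph{negative} if it carries an odd number of negative entries, and \emph{positive} otherwise. Let $\nu(w)$ count the negative cycles.

The \emph{blocks} of $w$ are the indecomposable direct summands of $|w|$, with their signs. A block is \emph{odd} or \emph{even} according to its number of negative entries. Let $o(w)$ count the odd blocks, and let $g(w)$ count the even blocks that are preceded by an odd number of negative entries. Set
$$\Delta(w)=\sum_{w(i)>i}(w(i)-i)+\sum_{w(i)<0}|w(i)|,$$
with $i$ ranging over $[1,n]$. Let $\inv(w)$ and $\nsp(w)$ count the pairs $1\le i<j\le n$ with $w(i)>w(j)$ and with $w(i)+w(j)<0$, respectively. We use the following known formulas:
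\begin{align*}
&\text{in } B_n: & \depth&=\Delta+(o-N)/2, & \ell_S&=\inv+\nsp+N;\\
&\text{in } D_n: & \depth&=\Delta+o/2+g-N, & \ell_S&=\inv+\nsp.
\end{align*}
The depth formulas are the main theorems of Bagno, Biagioli, Novick, and Woo \cite{BBNW}. Their ``D-oddness'' is the number of blocks preceded by an odd number of negative entries, which is $o/2+g$. The length formulas are in \cite[Chapter 8]{BB}. In both groups $\ell_T$ is the codimension of the fixed space \cite{Carter}, which is $n$ minus the number of positive cycles. We write $\delta_B$ and $\delta_D$ for the two defects.

\begin{definition}
Let $i_1<\cdots<i_N$ be the positions of the negative entries of $w$. The permutation $\wt w$ of $[1-N,n]$ is obtained from $|w|$ by replacing $i_j\to|w(i_j)|$ with
$$i_j\to1-j\to|w(i_j)|$$
for each $j$. Its cycles inherit the signs of the cycles of $|w|$.
\end{definition}

If $w$ is the direct sum of $v$ and $v'$, then $\wt w$ is obtained by inserting $\wt v$ into $\wt{v'}$ as an invariant interval. So $\Gamma(\wt w)$ has no edges between different blocks, and $\delta(\wt w)$ is additive over blocks.

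\begin{theorem}\label{thm:signed}
For $w\in B_n$,
$$\delta_B(w)=\sum_{\text{blocks }v}\Big(\delta(\wt v)-\big\lfloor\nu(v)/2\big\rfloor\Big).$$
For $w\in D_n$, we have $\delta_D(w)=\delta_B(w)+g(w)$.
\end{theorem}

\begin{proof}
The definition gives $\depth(\wt w)=\Delta+\binom N2$ and $\ell_T(\wt w)=\ell_T(w)+N-\nu$.

The one-line notation of $\wt w$ has the prefix $|w(i_N)|\cdots|w(i_1)|$. This is followed by the word $w$, with its negative entries replaced in order by $0,-1,\dots,1-N$. The inversions of $\wt w$ fall into three groups.
\begin{itemize}
\item Those inside the prefix correspond to the inversions of $w$ between two negative entries. Those that start at a positive entry after the prefix correspond to the other inversions of $w$.
\item Those between the prefix and a later positive entry correspond to the negative-sum pairs of mixed sign. Those between two nonpositive entries correspond to the other $\binom N2$ negative-sum pairs.
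\item There are $N^2$ inversions between the prefix and the nonpositive entries.
\end{itemize}
Hence $\ell_S(\wt w)=\inv+\nsp+N^2$. With $T=\Delta-N-(\inv+\nsp+\ell_T(w))/2$, we obtain
$$\delta(\wt w)=T+\nu/2,\qquad\delta_B(w)=T+o/2,\qquad\delta_D(w)=T+o/2+g.$$
A block $v$ is odd exactly when $\nu(v)$ is odd, so $(\nu-o)/2=\sum_v\lfloor\nu(v)/2\rfloor$.
\end{proof}

The correction term is controlled by the following fact.

\begin{lemma}\label{lem:connected}
The negative cycles of a block $v$ lie in a single component of $\Gamma(\wt v)$. In particular, $\delta(\wt v)\ge\nu(v)-1$.
\end{lemma}

\begin{proof}
Say that two cycles \emph{interlace} if there are points $a<b<a'<b'$ with $a,a'$ in one and $b,b'$ in the other. Such cycles are adjacent in $\Gamma(\wt v)$, by Lemma~\ref{lem:monotone} applied to these four points. Merge cycles that are joined by a chain of interlacings. The resulting classes form a noncrossing partition of the points.

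Every negative cycle has a nonpositive point, so it suffices to show that only one class has such a point. Suppose that $z'<z\le0$ lie in different classes, and let $j\ge1$ be the maximum of the class of $z$. Any other class that meets $[z,j]$ is contained in that interval. Thus $|v|$ preserves $[1,j]$, while the class of $z'$ has its positive points beyond $j$. This contradicts the indecomposability of $v$.
\end{proof}

\begin{corollary}\label{cor:shallow}
An element of $B_n$ is shallow if and only if each of its blocks $v$ satisfies one of the following:
\begin{itemize}
\item $\Phi(\wt v)$ avoids $\ul5\ul{24}\ul{13}$, $\ul4\ul{25}\ul{13}$, and $\ul{31}\ul{42}$; or
\item $v$ has exactly two negative cycles, and $\omega(\Phi(\wt v))=1$.
\end{itemize}
An element of $D_n$ is shallow if and only if it is shallow in $B_n$ and its odd blocks can be grouped into adjacent pairs.
\end{corollary}

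\begin{proof}
By Lemma~\ref{lem:connected}, each summand in Theorem~\ref{thm:signed} is nonnegative. It vanishes exactly when $\delta(\wt v)=0$, or when $\nu(v)=2$ and $\delta(\wt v)=1$. Now apply \cite[Theorem 4.7]{BT}, quoted in the introduction, and Proposition~\ref{prop:BT}. The extra condition in type $D$ says that $g=0$.
\end{proof}

\begin{example}
For $v=[3,-2,-1]$, standardizing gives $\wt v=(42)(513)$, which has one obstruction. Both cycles are negative, so $v$ is shallow in $B_3$ and in $D_3$. For $v=[3,-2,1]$ we get $\wt v=(31)(42)$, again with one obstruction. Now only one cycle is negative, so $\delta_B(v)=1$.
\end{example}

For $A\subseteq[1,n]$, let $w|_A$ be obtained by deleting the points outside $\pm A$ from the cycle notation of $w$ as a permutation of $\pm[1,n]$. We call these the \emph{signed cycle patterns} of $w$. Each cycle of $|w|$ that meets $A$ keeps its sign.

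\begin{theorem}\label{thm:B patterns}
For $k\ge1$, we have $\delta_B(w)<k$ if and only if $w$ has no signed cycle pattern of size at most $10k$ and defect at least $k$.
\end{theorem}

\begin{proof}
For a multigraph $H$ with signed vertices, let $\psi(H)$ be its number of edges minus $\sum_K\lfloor\nu(K)/2\rfloor$. Here $K$ runs over the components, and $\nu(K)$ counts negative vertices. Theorem~\ref{thm:signed} and Lemma~\ref{lem:connected} give $\delta_B(w)=\psi(\Gamma(\wt w))$. Adding an isolated vertex does not change $\psi$, and adding an edge increases it by $0$ or $1$.

We first show that $\delta_B(w|_A)\le\delta_B(w)$. The permutation $\wt{w|_A}$ is obtained from $\wt w$ by deleting points and then reordering the remaining nonpositive points so that their lower arcs are nested. Reordering affects only crossings between arcs at two nonpositive points. For each pair of such points, the nested order gives at most one crossing, and the opposite order gives at least one. By Lemma~\ref{lem:basic}(c) and \eqref{eq:link}, reordering increases no edge multiplicity. By Lemma~\ref{lem:monotone}, neither does deletion. The inequality follows.

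Now suppose that $\delta_B(w)\ge k$. Take a subgraph $H$ of $\Gamma(\wt w)$ with $\psi(H)\ge k$ and as few edges as possible, so that $\psi(H)=k$. A connected graph with $2j$ edges has at most $2j+1$ vertices, and so has $\psi\ge j$. By minimality, a component of $H$ with $\psi=j$ has at most $2j$ edges. Hence $H$ has at most $2k$ edges.

Form $A$ from $A(H)$ by replacing each nonpositive point with its two neighbors in its cycle. Each arc used by $H$ still contributes at most two points, so $|A|\le10k$. The order of the nonpositive points is determined by the order of their preimages, so $\wt{w|_A}$ cycle-contains $\wt w|_{A(H)}$. Lemmas~\ref{lem:monotone} and~\ref{lem:witness} now give $\delta_B(w|_A)\ge\psi(H)=k$.
\end{proof}

No such theorem holds in type $D$, even for $k=1$. The shallow element $[-1,-2,3,-4,-5]$ of $D_5$ has the signed cycle pattern $[-1,2,-3]$, which is not shallow in $D_3$. The enumeration, however, extends to both types.

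\begin{theorem}\label{thm:BD algebraic}
For every $k$, the series
$$\sum_n\#\{w\in B_n:\delta_B(w)=k\}\,x^n\quad\text{and}\quad\sum_n\#\{w\in D_n:\delta_D(w)=k\}\,x^n$$
lie in $\KK$.
\end{theorem}

\begin{proof}
Let
$$Z=\sum_{n\ge0}\sum_{w\in B_n}x^nt^{2\delta(\wt w)}u^{\nu(w)}.$$
We first show that $Z\in\KK[[t,u]]$.

Call a lower arc \emph{initial} if it ends at a nonpositive point. The map $w\mapsto\wt w$ is a bijection onto the permutations of intervals $[1-N,n]$ in which all nonpositive points are valleys and no two initial arcs cross. Call an excursion \emph{spinal} if it starts at a nonpositive point, and \emph{ordinary} otherwise. The history of $\wt w$ is an optional sealed spinal excursion followed by an ordinary history. The first item of a spinal excursion may be spinal, and its other items are ordinary.

Refine the type of a complete or partial spinal excursion by recording
\begin{itemize}
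\item the parity of the number of nonpositive points on each path,
\item whether the arc at each out-end and each current end is initial, and
\item for each exchange, a flag telling whether the removed arc is swapped with an initial arc, either there or at a higher level.
\end{itemize}
These data are trivial for ordinary items, and they are determined step by step. In particular, the flag of a deep removal is on if it was on in the item or if the current arc is initial. Two initial arcs cross exactly when some removal is local, its flag in the item is on, and the current arc is initial. We forbid those steps.

Use the weights from Theorem~\ref{thm:algebraic}, with two changes. Nonpositive points have weight $1$, and a closed curve with an odd number of them has an extra factor $u$. To compute up to a given power of $t$, we again need only finitely many types. Since at most one item is spinal, the vectors $\mathbf Q$ and $\mathbf E$ of partial and complete spinal series satisfy a linear system
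$$\mathbf Q=\mathbf v+L_1\mathbf E+L_2\mathbf Q,\qquad\mathbf E=xL_3\mathbf Q.$$
Here $\mathbf v$ accounts for a lone valley, $L_1$ appends a spinal item to it, $L_2$ appends an ordinary item, and $L_3$ appends the peak. The entries are polynomials in $x,t,u$ and the ordinary series, which lie in $\KK[[t]]$ by the proof of Theorem~\ref{thm:algebraic}. Also $L_2$ is divisible by $x$. So $I-xL_1L_3-L_2$ has nonzero determinant at $t=u=0$, and it is invertible over $\KK[[t,u]]$. It follows that $Z\in\KK[[t,u]]$.

Both $\delta(\wt w)$ and $\nu(w)$ are additive over blocks, so blocks are counted by $1-1/Z\in\KK[[t,u]]$. By Theorem~\ref{thm:signed} and Lemma~\ref{lem:connected}, a block with $\delta_B(v)=k$ has $\delta(\wt v)\le2k+1$ and $\nu(v)\le2k+2$. Only finitely many coefficients of $1-1/Z$ thus contribute to a given defect. The series $\mathcal O(x,q)$ and $\mathcal E(x,q)$ that count odd and even blocks by size and $\delta_B$ therefore lie in $\KK[[q]]$. By Theorem~\ref{thm:signed}, the bivariate generating functions in types $B$ and $D$ are
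$$\frac1{1-\mathcal E-\mathcal O}\quad\text{and}\quad\frac1{1-\mathcal E-\mathcal O^2/(1-q\mathcal E)},$$
and these lie in $\KK[[q]]$ as well.
\end{proof}

\section{Directions for further research}\label{sec:future}

The proofs of Theorems~\ref{thm:algebraic} and~\ref{thm:BD algebraic} give a finite procedure for each $k$, but not a closed form valid for all $k$. Theorem~\ref{thm:asymptotics} stops at $k=\varepsilon n$, because we control $\varphi(y,q)$ near its saddle point only for small $q$. It would be interesting to have such control for all $0<q<1$. In type $B$, the optimal pattern size lies between $5k$ and $10k$, and we have not determined it. We have also not addressed the exceptional or the affine Coxeter groups.

\end{document}
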